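\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref,fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stable interfacial waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic capillary-gravity waves of small amplitude on the interface between two deep ideal fluids, under three-dimensional perturbations of arbitrary wavelength and direction. Let $\kappa$ be the wave number in capillary units. We prove for the full Euler equations that the wave is spectrally stable if $2/3<\kappa^2<2$ and an explicit index is positive, and that it is spectrally unstable outside the closure of this region, Wilton wave numbers aside. Consequently small stable waves exist if and only if the density ratio exceeds $3-2\sqrt2$. These appear to be the first periodic surface or interfacial waves shown to be stable in three dimensions. At the wave number of least phase speed we also obtain conditional nonlinear stability on every rectangular torus compatible with the wave. The proof of stability makes a quadratic operator pencil definite for every Bloch vector. The proof of instability continues the four-wave and five-wave coupling coefficients analytically to a short wave limit, where they can be evaluated. No step relies on a computer.
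\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Waves on the common surface of two liquids were treated by Stokes \cite{Stokes}, and Kelvin \cite{Kelvin} added the effect of surface tension. Whether a uniform train of waves can persist became a pressing question a century later, when Benjamin and Feir \cite{BF} found that gravity waves on deep water disintegrate. Their instability has since been proved \cite{BM,NS,BMV}. So have the instabilities caused by resonances at nonzero frequency \cite{HY,BCMV}, lately also for generic waves of large amplitude \cite{large}. Perturbations that vary along the crests bring further resonances, which McLean \cite{McLean} computed and which are now well understood for small gravity waves \cite{CNS,JRSY,BMR,HCX}.

Surface tension changes the picture in two dimensions. The formal modulational criteria have been justified \cite{HY2,SW,HM,HW}, and Sun and Wahl\'en \cite{SW} found capillary-gravity waves that are spectrally stable to all longitudinal perturbations. The third dimension, however, has so far produced only instability. Zhang and Melville \cite{ZM} computed unstable modes near the curves of three-, four- and five-wave resonance, and Haragus, Truong and Wahl\'en \cite{HTW} proved the transverse instability of small capillary-gravity waves of finite depth in large regions of parameters. This leaves open a basic question: \emph{is any periodic wave of the free boundary Euler equations stable to all three-dimensional perturbations?}

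An interface between two fluids is a natural place to look. Dias and Iooss \cite{DI} observed that the nonlinearity at the least phase speed changes from focusing to defocusing when the density ratio passes $(21-8\sqrt5)/11$. Modulations of interfacial waves were studied through formal amplitude equations by Grimshaw and Pullin \cite{GP} and, with surface tension, by Christodoulides and Dias \cite{CD}. Such equations see only Bloch vectors close to zero, so they cannot establish stability. The recent rigorous work on two layers \cite{twolayer1,twolayer2} concerns modulational instability.

We answer the question affirmatively, and we determine which small waves between two deep fluids are stable. Let $\rho_1>\rho_2\geq0$ be the densities, $A=(\rho_1-\rho_2)/(\rho_1+\rho_2)$ the Atwood number, $\kappa$ the wave number in units of the inverse capillary length, and
\begin{equation}\label{def:Gamma}
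\Gamma=4+\kappa^2-\frac{4A^2(1+\kappa^2)^2}{2\kappa^2-1}.
\end{equation}
We prove that the wave is spectrally stable for all sufficiently small amplitudes if
\begin{equation}\label{eqn:region}
\tfrac23<\kappa^2<2\quad\text{and}\quad\Gamma>0,
\end{equation}
and spectrally unstable if $\kappa^2<2/3$, if $\kappa^2\geq2$, or if $\Gamma<0$. The region \eqref{eqn:region} is nonempty exactly when $\rho_2/\rho_1>3-2\sqrt2=0.1715\dots$. Thus oil over water carries stable waves of small amplitude, and air over water does not. See Theorem~\ref{thm:stable} and Corollary~\ref{cor:main}. We exclude throughout the Wilton wave numbers $\kappa^2=1/2,1/3,\dots$, where the bifurcation is not simple. We do not decide the boundary cases, in which $2/3\leq\kappa^2<2$, $\Gamma\geq0$ and one of the two weak inequalities is an equality.

Sections~\ref{sec:problem} and \ref{sec:waves} set up the equations and the waves. In Section~\ref{sec:spec} we write the linearized problem as a Hermitian pencil, quadratic in the frequency. Such a pencil has only real eigenvalues if it is nonnegative at a single real frequency. This principle goes back to Duffin \cite{Duffin}, and it is a global form of the signature condition of MacKay and Saffman \cite{MS}. We choose that frequency separately for each Bloch vector, since the energy itself is indefinite unless $\kappa=1$.

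Section~\ref{sec:long} treats small Bloch vectors $\xi$, uniformly in the ratio of $|\xi|$ to the amplitude. The problem is not smooth at $\xi=0$. As in \cite{BMR}, we isolate its dependence on $|\xi|$; we do so by a transparent boundary condition, after which two symmetries give all the required cancellations. Section~\ref{sec:stable} completes the proof of stability and derives a nonlinear consequence, Corollary~\ref{cor:nonlinear}.

Section~\ref{sec:res} is devoted to resonances. A resonance of order $p$ reduces to a $2\times2$ determinant that is quadratic to leading order, as in \cite{HY,BCMV,BMR}, and it causes instability if one coupling coefficient is nonzero. For $1/2<\kappa^2<2/3$ this is a five-wave coefficient depending on $\kappa$ and $A$. Berti, Maspero and Radakovic \cite{BMR} used analyticity along a resonance curve to reduce a question of this kind to one point. We continue the coefficient beyond the curve, through complex wave vectors, until it describes the scattering of very short ripples. There a single product of three-wave coefficients dominates, for all $\kappa$ and $A$ at once.

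\section{The two-fluid problem}\label{sec:problem}

Two incompressible inviscid fluids in irrotational motion occupy $\{z<\eta(x,y,t)\}$ and $\{z>\eta(x,y,t)\}$. The lower one has density $\rho_1$ and the upper one density $\rho_2$. We choose units so that $\rho_1+\rho_2$, $g(\rho_1-\rho_2)$ and the coefficient of surface tension all equal $1$. Then $A=\rho_1-\rho_2\in(0,1]$. Put $\iota_1=1$ and $\iota_2=-1$. Sums over $j$ run over the two fluids. When $\rho_2=0$, everything with the index $j=2$ is to be omitted.

In a frame moving with velocity $c$ along the $x$ axis, the velocity potentials $\Phi_j$ are harmonic, $\nabla\Phi_j\to0$ as $|z|\to\infty$, and at $z=\eta$
\begin{equation}\label{eqn:euler}
\begin{aligned}
&\eta_t-c\eta_x=\partial_z\Phi_j-\nabla\eta\cdot\nabla\Phi_j,\qquad j=1,2,\\
&\sum_j\iota_j\rho_j\Big(\partial_t\Phi_j-c\,\partial_x\Phi_j+\tfrac12|\nabla\Phi_j|^2\Big)
+\eta-\nabla\cdot\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}=0.
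\end{aligned}
\end{equation}
The dispersion relation at rest is
\[
\omega(r)=\sqrt{r+r^3},
\]
where $r$ is the length of the wave vector.

For periodic functions, $\la f\ra$ is the mean over a period cell and $\la f,g\ra=\la f\bar g\ra$. For $g$ of mean zero, let $N_j(\eta)g$ be the trace at $z=\eta$ of a harmonic function $\phi$ in fluid $j$ with $\iota_j(\phi_z-\nabla\eta\cdot\nabla\phi)=g$ there and $\nabla\phi\to0$ at infinity. It is defined up to a constant. Let
\[
J(\eta;c)=\big\la\tfrac12\eta^2+\sqrt{1+|\nabla\eta|^2}-1\big\ra-c^2K(\eta),\qquad
K(\eta)=\tfrac12\sum_j\rho_j\la N_j(\eta)\eta_x,\eta_x\ra.
\]
Smooth periodic solutions of \eqref{eqn:euler} conserve the energy minus $c$ times the momentum, which is
\begin{equation}\label{def:energy}
\tfrac12\sum_j\rho_j\la N_j(\eta)\eta_t,\eta_t\ra+J(\eta;c).
\end{equation}
By Dirichlet's principle, $\frac12c^2\la N_j(\eta)\eta_x,\eta_x\ra$ is the maximum over $\phi$ of the integral of $c\phi_x-\frac12|\nabla\phi|^2$ over fluid $j$, per unit horizontal area. Varying the domain shows that the gradient $J'$ is the left side of the second equation in \eqref{eqn:euler}, for the steady potentials determined by the first; compare \cite{Luke}. Traveling waves are therefore the critical points of $J$.

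\section{Interfacial waves of small amplitude}\label{sec:waves}

Fix $\kappa>0$ with $\kappa^2\notin\{1/2,1/3,\dots\}$, and write
\[
\theta=\kappa x,\qquad \omega_0=\omega(\kappa),\qquad c_0=\omega_0/\kappa .
\]
Let $\eta$ be $2\pi/\kappa$ periodic in $x$ and independent of $y$. Passing to stream functions gives
\begin{equation}\label{eqn:K2d}
K(\eta)=\tfrac12\sum_j\rho_j\la G(\iota_j\eta)\eta,\eta\ra,
\end{equation}
where $G$ is the Dirichlet--Neumann operator of deep water. The velocities at the interface are rational expressions in $c$, $\eta_x$ and $G(\iota_j\eta)\eta$. For large half-integers $m$, the map $(\eta,\psi)\mapsto G(\eta)\psi$ is analytic near zero from $H^m\times H^m$ to $H^{m-1}$ \cite{BMVa}. Hence $J'$ is analytic from $H^m\times\R$ to $H^{m-2}$ near $\eta=0$.

The Hessian $J''(0;c_0)$ multiplies $e^{in\theta}$ by
\begin{equation}\label{eqn:hess0}
1+n^2\kappa^2-c_0^2|n|\kappa=(|n|-1)(|n|\kappa^2-1).
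\end{equation}
Its kernel among even functions is spanned by $\cos\theta$, and the corresponding eigenvalue crosses zero with nonzero speed as $c$ varies. The theorem of Crandall and Rabinowitz \cite{CR} on bifurcation from a simple eigenvalue gives a locally unique analytic curve of nontrivial even solutions. We parametrize it by the coefficient $\eps$ of $\cos\theta$. Appendix~\ref{A:stokes} shows that
\begin{equation}\label{eqn:stokes}
\eta=\eps\cos\theta+b\eps^2\cos2\theta+O(\eps^3),\qquad
c^2=c_0^2+\tfrac18\kappa\Gamma\eps^2+O(\eps^4),\qquad
b=-\frac{A\omega_0^2}{2(2\kappa^2-1)}.
\end{equation}
By uniqueness, $\eta(x;-\eps)=\eta(x+\pi/\kappa;\eps)$ and $c$ is even in $\eps$.

From now on $\eta$ and $c$ refer to this wave. Let $u_j=\partial_x\Phi_j-c$ and $w_j=\partial_z\Phi_j$, evaluated at $z=\eta(x)$. Then $u_j$ is even, $w_j=u_j\eta_x$ is odd, and
\begin{equation}\label{eqn:uw}
u_j=-c_0+\iota_j\omega_0\eps\cos\theta+O(\eps^2),\qquad w_j=\omega_0\eps\sin\theta+O(\eps^2).
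\end{equation}
The equations commute with translations. It follows by induction that the coefficients of $\eps^m$ in $\eta$, $u_j$ and $w_j$ are trigonometric polynomials in $\theta$ of degree at most $m$.

\section{The spectral stability problem}\label{sec:spec}

\subsection{The linearized equations}

Let $\zeta$ and $\phi_j$ be the perturbations of $\eta$ and $\Phi_j$, and let $\psi_j$ be the trace of $\phi_j$ at $z=\eta(x)$. We linearize \eqref{eqn:euler}, using that $\Phi_j$ is harmonic and $w_j=u_j\eta_x$. The $\phi_j$ are harmonic, and at $z=\eta(x)$
\begin{equation}\label{eqn:lin}
\begin{aligned}
&\zeta_t+(u_j\zeta)_x=\partial_z\phi_j-\eta_x\partial_x\phi_j,\qquad j=1,2,\\
&\sum_j\iota_j\rho_j(\partial_t+u_j\partial_x)\psi_j+a\zeta
-\Big(\frac{\zeta_x}{(1+\eta_x^2)^{3/2}}\Big)_x-\frac{\zeta_{yy}}{(1+\eta_x^2)^{1/2}}=0,
\end{aligned}
\end{equation}
where
\[
a=1+\sum_j\iota_j\rho_ju_j\partial_xw_j=1-A\omega_0^2\eps\cos\theta+O(\eps^2).
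\]

\begin{definition}[Spectral stability]\label{def:stable}
A \emph{growing mode} with Bloch vector $\xi=(k,\ell)\in\R^2$ is a solution of \eqref{eqn:lin}, with $\nabla\phi_j\to0$ as $|z|\to\infty$, of the form
\[
(\zeta,\phi_j)=e^{i(kx+\ell y-\sigma t)}(f(x),\varphi_j(x,z)),\qquad \operatorname{Im}\sigma>0,\quad f\neq0,
\]
where $f$ and $\varphi_j$ are $2\pi/\kappa$ periodic in $x$. The wave is \emph{spectrally stable} if no $\xi\in\R^2$ carries a growing mode, and \emph{spectrally unstable} otherwise.
\end{definition}

\subsection{The Bloch pencil}

Write
\[
D=-i\partial_x+k,\qquad e_n=e^{in\theta},\qquad k_n=k+n\kappa,\qquad \xi_n=(k_n,\ell),\qquad s_n=|\xi_n|.
\]
Only $k$ modulo $\kappa$ matters. Suppose first that $\xi\notin\kappa\Z\times\{0\}$. Let $N_j=N_j(\xi;\eps)$ be the operator $N_j(\eta)$ acting on Bloch functions, with the factor $e^{i(kx+\ell y)}$ removed. It is bounded and positive on $L^2$; see Lemma~\ref{lem:N}. Eliminating the potentials, we find that \eqref{eqn:lin} is equivalent to $\Lambda f=0$, where $\Lambda:H^1\to H^{-1}$ is given by
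\begin{equation}\label{def:Lambda}
\begin{aligned}
\Lambda(\sigma,\xi;\eps)&=a+S-\sum_j\rho_j(\sigma-u_jD)N_j(\sigma-Du_j),\\
S&=D(1+\eta_x^2)^{-3/2}D+\ell^2(1+\eta_x^2)^{-1/2}.
\end{aligned}
\end{equation}
Here $Du_j$ means $f\mapsto D(u_jf)$. The operator $\Lambda$ is Hermitian for real $\sigma$, and its null vectors are smooth by ellipticity.

For $\xi=0$, the first equation of \eqref{eqn:lin} forces a growing mode to have $\la f\ra=0$. On such $f$, formula \eqref{def:Lambda} still defines a quadratic form, which vanishes on the mode. For $\sigma=0$ this form is defined on all $f\in H^1$. The operators $\Lambda(0,\xi;\eps)$ express the linearization of the steady equation, so they are the Bloch components of $J''$ at the wave.

\begin{lemma}[Definite pencils]\label{lem:definite}
If $\Lambda(\sigma_0,\xi;\eps)\geq0$ for some $\sigma_0\in\R$, then $\xi$ carries no growing mode.
\end{lemma}

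\begin{proof}
For a growing mode, $\sigma$ is a root of $q(\mu)=\la\Lambda(\mu,\xi;\eps)f,f\ra$. This is a real quadratic polynomial with leading coefficient $-\sum_j\rho_j\la N_jf,f\ra<0$, and $q(\sigma_0)\geq0$. Its roots are real, a contradiction.
\end{proof}

\subsection{The pencil at zero amplitude. Resonances}

When $\eps=0$,
\begin{equation}\label{def:d}
\Lambda e_n=d_ne_n,\qquad d_n=1+s_n^2-\frac{\Omega_n^2}{s_n}=\frac{\omega(s_n)^2-\Omega_n^2}{s_n},\qquad \Omega_n=\sigma+c_0k_n .
\end{equation}
A \emph{resonance of order} $p\geq1$ is a real pair $(\sigma,\xi)$ with $\xi\notin\kappa\Z\times\{0\}$, $d_0=d_p=0$ and $\Omega_0<0<\Omega_p$. At such a pair, $\omega(s_0)+\omega(s_p)=p\omega_0$.

\begin{lemma}[Absence of resonances]\label{lem:nores}
Let $2/3<\kappa^2<2$ and $\xi\notin\kappa\Z\times\{0\}$. Then $\omega(s_n)+\omega(s_{n+p})>p\omega_0$ for all $n\in\Z$ and $p\geq1$.
\end{lemma}

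\begin{proof}
Let $r_1,r_2\geq0$, $r_1+r_2=s>0$ and $\mu=\sqrt{r_1r_2}\in[0,s/2]$. Since $(1+r_1^2)(1+r_2^2)\geq(1+\mu^2)^2$,
\begin{align*}
(\omega(r_1)+\omega(r_2))^2&\geq\omega(s)^2+\mu(2\mu^2-3s\mu+2)\\
&=4\omega(s/2)^2+(s-2\mu)\big(\mu(s-\mu)+\tfrac12s^2-1\big).
\end{align*}
On $[0,s/2]$ we have $2\mu^2-3s\mu+2\geq2-s^2$. Therefore:
\begin{enumerate}
\item if $s^2<2$, then $\omega(r_1)+\omega(r_2)\geq\omega(s)$, with equality only if $r_1r_2=0$;
\item if $s^2>2$, then $\omega(r_1)+\omega(r_2)\geq2\omega(s/2)$, with equality only if $r_1=r_2$.
\end{enumerate}
Now $s_n+s_{n+p}\geq p\kappa$ and $\omega$ is strictly increasing. Hence these lower bounds, with $s=p\kappa$, apply to $\omega(s_n)+\omega(s_{n+p})$, and equality requires $s_n+s_{n+p}=p\kappa$ in addition.

For $p=1$ use (1); equality would force $\xi_n=0$ or $\xi_{n+1}=0$. For $p=2$ use (2); equality would force $\xi_{n+1}=0$. For $p\geq3$ use (2) and
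\begin{equation}\label{eqn:half}
4\omega(p\kappa/2)^2-p^2\omega_0^2=\tfrac12p(p-2)\kappa(p\kappa^2-2),
\end{equation}
which is positive. The identity \eqref{eqn:half} holds for all $p$ and $\kappa$, and we will use it again.
\end{proof}

\subsection{Expansion of the pencil}

For an operator $T$ depending on $\eps$, let $T^{(m)}_{n',n}$ be the coefficient of $\eps^m$ in $\la Te_n,e_{n'}\ra$. Let $|D_\xi|e_n=s_ne_n$, and put
\[
C_{n,n'}=\frac{\xi_n\cdot\xi_{n'}}{s_ns_{n'}}.
\]

\begin{lemma}\label{lem:N}
Let $\xi\notin\kappa\Z\times\{0\}$.
\begin{enumerate}
\item The operator $|D_\xi|^{1/2}N_j|D_\xi|^{1/2}$ is holomorphic in $\eps$ on a disc independent of $\xi$, and is bounded on $L^2$ there, uniformly in $\xi$. It is positive for real $\eps$ and equals the identity for $\eps=0$. Moreover $N_j$ is jointly real analytic in $(\xi,\eps)$.
\item $(N_j)^{(m)}_{n',n}=0$ if $|n'-n|>m$, and $(N_j)^{(m)}_{n+m,n}$ is a polynomial in $k,s_n^{\pm1},\dots,s_{n+m}^{\pm1}$.
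\item $(N_j)^{(1)}_{n+1,n}=\frac12\iota_j(1-C_{n,n+1})$, and
\[
(N_j)^{(2)}_{n+2,n}=\frac{\iota_jb}2(1-C_{n,n+2})+\frac{s_{n+1}}4C_{n,n+1}C_{n+1,n+2}
-\frac{s_{n+1}^2-\kappa^2}{8}\Big(\frac1{s_n}+\frac1{s_{n+2}}\Big).
\]
\end{enumerate}
\end{lemma}

We prove this in Appendix~\ref{A:N}. Combined with Section~\ref{sec:waves}, it shows that
\begin{equation}\label{eqn:band}
\Lambda^{(m)}_{n',n}=0\quad\text{if }|n'-n|>m .
\end{equation}
Also $\Lambda^{(1)}_{n,n}=0$, because translation by $\pi/\kappa$ changes the sign of $\eps$. Finally \eqref{eqn:uw} and \eqref{def:Lambda} give the three-wave coefficient
\begin{equation}\label{eqn:L1}
\Lambda^{(1)}_{n+1,n}=\frac A2\Big(-\omega_0^2+\omega_0\frac{\Omega_nk_n}{s_n}+\omega_0\frac{\Omega_{n+1}k_{n+1}}{s_{n+1}}-\Omega_n\Omega_{n+1}(1-C_{n,n+1})\Big).
\end{equation}

\section{Long wave perturbations}\label{sec:long}

In this section $\kappa^2>1/2$, and $\sigma$, $\xi$ and $\eps$ are small.

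\subsection{Reduction to a matrix}

Let $\Sigma_1=\{-1<z<\eta\}$ and $\Sigma_2=\{\eta<z<1\}$, over one period in $x$. For periodic functions on $\Sigma_j$ set
\[
E_j(\varphi,\chi)=\frac{\kappa}{2\pi}\int_{\Sigma_j}\big(D\varphi\,\overline{D\chi}+\ell^2\varphi\bar\chi+\varphi_z\bar\chi_z\big)\,dx\,dz+\sum_ns_n\hat\varphi_n\overline{\hat\chi_n},
\]
where $\hat\varphi_n$ are the Fourier coefficients of $\varphi$ on the line $z=-\iota_j$. The sum is the Dirichlet form of the harmonic extensions beyond that line. For $U=(f,\varphi_1,\varphi_2)$ and $U'=(g,\chi_1,\chi_2)$ in $\mathcal H=H^1\times H^1(\Sigma_1)\times H^1(\Sigma_2)$, let
\[
B(U,U')=\la(a+S)f,g\ra+\sum_j\rho_j\Big(E_j(\varphi_j,\chi_j)-\la(\sigma-Du_j)f,\chi_j\ra-\la\varphi_j,(\bar\sigma-Du_j)g\ra\Big),
\]
with traces taken at the interface. For $\xi\neq0$ the forms $E_j$ are coercive, and $\Lambda$ is the Schur complement of $B$ obtained by eliminating the $\varphi_j$. So $\Lambda$ has a kernel if and only if $B$ does. For real $\sigma$, $\Lambda$ is positive if $B$ is.

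We identify $\Sigma_j$ with a fixed strip through $z=Z+(1+\iota_jZ)\eta$. The only ingredient of $B$ that is not analytic at $\xi=0$ is $s_0=|\xi|$. We treat $s_0$ as an independent variable for the moment. Then $B$ is a bounded form on a fixed Hilbert space, analytic in $(\sigma,k,\ell^2,s_0,\eps)$ near zero. Put
\[
\delta=|\sigma|+|k|+|\ell|+|s_0|.
\]

Suppose that $\delta=0$. For $f\in H^1$ let $U[f]=(f,\varphi_1,\varphi_2)$, where $\varphi_j$ solves $E_j(\varphi_j,\chi)=-\la Du_jf,\chi\ra$ for all $\chi$ and has mean zero on $z=-\iota_j$. Then $B(U[f],U')=\la J''f,g\ra$. Define
\[
X_1=U[-\eta_x/(\kappa\eps)],\qquad X_2=U[\partial_\eps\eta],\qquad Y_1=(0,1,0),\qquad Y_2=(0,0,1).
\]
These vectors depend on $\eps$ alone, analytically. At $\eps=0$ the first components of $X_1$ and $X_2$ are $\sin\theta$ and $\cos\theta$. Differentiating $J'=0$ in $x$ and in $\eps$, and using \eqref{eqn:stokes}, we get
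\[
J''\eta_x=0,\qquad J''\partial_\eps\eta=\partial_\eps(c^2)K'(\eta)=\tfrac14\kappa^2\Gamma\eps^2\cos\theta+O(\eps^3).
\]
Thus for $\delta=0$, where $B$ is Hermitian,
\begin{equation}\label{eqn:B0}
B(X_1,\cdot)=B(Y_j,\cdot)=0,\qquad B(X_2,\cdot)=O(\eps^2),\qquad B(X_2,X_2)=\tfrac18\kappa^2\Gamma\eps^2+O(\eps^3).
\end{equation}

Let $W\subset\mathcal H$ consist of those $U$ for which $\la f,e_{\pm1}\ra=0$ and each $\varphi_j$ has mean zero on $z=-\iota_j$. It is a complement of the span of $X_1,X_2,Y_1,Y_2$. At $\delta=\eps=0$ the form $B$ is a compact perturbation of a coercive form. By \eqref{eqn:hess0} and $\kappa^2>1/2$ it is nonnegative, and that span is its kernel. Hence $B$ is coercive on $W$, and it remains so for small parameters.

Eliminating $W$ leaves an analytic matrix $M$ in the basis $X_1,X_2,Y_1,Y_2$. We label its rows and columns by $1$, $2$ and $Y$. By \eqref{eqn:B0}, an entry of $M$ differs from that of $B$ by $O(\delta^2)$ if neither label is $2$, by $O(\delta(\delta+\eps^2))$ if one is, and by $O((\delta+\eps^2)^2)$ if both are. Two symmetries improve on this.

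First, the reflection $(f,\varphi_j)(x)\mapsto(f,-\varphi_j)(-x)$ transforms $B$ into the form with $(\sigma,k)$ replaced by $(-\sigma,-k)$. It preserves $W$ and reverses the signs of $X_1$ and $Y_j$. So $M_{11}$, $M_{1Y}$ and $M_{Y1}$ are even in $(\sigma,k)$. They vanish at $\delta=0$ and involve $\ell$ only through $\ell^2$. They have no term linear in $s_0$, because the potentials in $X_1$ have mean zero on $z=-\iota_j$. These entries are therefore $O(\delta^2)$.

Second, translation by $\pi/\kappa$ replaces $\eps$ by $-\eps$, preserves $W$ and $Y_j$, and reverses the signs of $X_1$ and $X_2$. So the entries coupling $X_1,X_2$ to $Y_j$ are odd in $\eps$, and the others are even.

At $\eps=0$ the Fourier modes decouple, and the upper left block of $M$ is the matrix of \eqref{def:d} on $\sin\theta$ and $\cos\theta$. Altogether,
\begin{equation}\label{eqn:M}
\begin{gathered}
M_{11}=\tfrac14(d_1+d_{-1})+O(\eps^2\delta^2),\qquad M_{12},\,-M_{21}=\tfrac i4(d_1-d_{-1})+O(\eps^2\delta),\\
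M_{22}=\tfrac14(d_1+d_{-1})+\tfrac18\kappa^2\Gamma\eps^2+O(\eps^2\delta+\eps^4),\\
M_{1Y},M_{Y1}=O(\eps\delta^2),\qquad M_{2Y},M_{Y2}=O(\eps\delta),\qquad M_{YY}=s_0\operatorname{diag}(\rho_j)+O(\delta^2).
\end{gathered}
\end{equation}

\subsection{The modulational index}

We restore $s_0=|\xi|>0$ and write
\[
\sigma=vk+\tau,\qquad v=\omega'(\kappa)-c_0,\qquad Q(\xi)=\frac{\omega''(\kappa)}2k^2+\frac{\omega'(\kappa)}{2\kappa}\ell^2 .
\]
Since $\omega''(\kappa)=(3\kappa^4+6\kappa^2-1)/(4\omega_0^3)>0$, the form $Q$ is positive definite. Suppose that $|\tau|\leq C_0|\xi|^2$ for a fixed $C_0$. Then $\delta$ is comparable to $|\xi|$, and Taylor expansion of \eqref{def:d} gives
\[
d_{\pm1}=2c_0(Q\mp\tau)+O(|\xi|^3).
\]
The block $M_{YY}$ has an inverse of size $O(|\xi|^{-1})$, and it is positive for real $\tau$. Eliminating it from \eqref{eqn:M} leaves the matrix
\begin{equation}\label{eqn:P}
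P=\begin{pmatrix}c_0Q&-ic_0\tau\\ ic_0\tau&c_0Q+\frac18\kappa^2\Gamma\eps^2\end{pmatrix}
+\begin{pmatrix}O(|\xi|^3+\eps^2|\xi|^2)&O(|\xi|^3+\eps^2|\xi|)\\ O(|\xi|^3+\eps^2|\xi|)&O(|\xi|^3+\eps^2|\xi|+\eps^4)\end{pmatrix},
\end{equation}
which is holomorphic in $\tau$. The pencil $\Lambda$ has a kernel if and only if $\det P=0$. For real $\tau$, $P$ is Hermitian, and $P>0$ implies $\Lambda>0$.

\begin{theorem}[Modulational stability and instability]\label{thm:long}
Let $\kappa^2>1/2$.
\begin{enumerate}
\item If $\Gamma>0$, there is $\delta_0>0$ such that $\Lambda(vk,\xi;\eps)>0$ for $0<|\xi|\leq\delta_0$ and $0<|\eps|\leq\delta_0$. For these $\eps$, moreover, $\Lambda(0,0;\eps)\geq0$, with kernel spanned by $\eta_x$.
\item If $\Gamma<0$, then for all small $\eps\neq0$ there is a growing mode with
\[
\operatorname{Im}\sigma=\frac{\kappa^2|\Gamma|}{16c_0}\eps^2+o(\eps^2).
\]
\end{enumerate}
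\end{theorem}

\begin{proof}
(1) Take $\tau=0$. By \eqref{eqn:P} there are $m,C>0$ such that, for small $\xi$ and $\eps$,
\[
P_{11}\geq m|\xi|^2,\qquad P_{22}\geq m(|\xi|^2+\eps^2),\qquad |P_{12}|^2\leq C|\xi|^2(|\xi|^2+\eps^2)^2 .
\]
Hence $P>0$ once $|\xi|^2+\eps^2$ is small. At $\delta=0$ the only nonzero entry of $M$ is $M_{22}>0$. So $B\geq0$ with kernel spanned by $X_1$ and the $Y_j$, which gives the second assertion.

(2) Put $\gamma=\kappa^2|\Gamma|/16$. Take $k=0$, choose $\ell>0$ so that $c_0Q=\gamma\eps^2$, and let $\tau=\eps^2t$. Then $\eps^{-4}\det P\to-\gamma^2-c_0^2t^2$ as $\eps\to0$, uniformly for $|t|\leq2\gamma/c_0$. By Hurwitz's theorem, $\det P$ has a zero with $t\to i\gamma/c_0$.
\end{proof}

\section{Stability in three dimensions}\label{sec:stable}

\begin{theorem}[Spectral stability]\label{thm:stable}
If $2/3<\kappa^2<2$ and $\Gamma>0$, there is $\eps_0>0$ such that the wave is spectrally stable for $0<|\eps|<\eps_0$.
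\end{theorem}

\begin{proof}
By Lemma~\ref{lem:definite}, it suffices to find for each $\xi$ with $|k|\leq\kappa/2$ a real $\sigma_0$ with $\Lambda(\sigma_0,\xi;\eps)\geq0$. Theorem~\ref{thm:long} does this for $|\xi|\leq\delta_0$, and we may assume $\delta_0\leq\kappa/2$. Let $|\xi|\geq\delta_0$, so that $s_n\geq\delta_0$ for all $n$.

We claim that there are $m>0$ and a bounded real function $\sigma_0(\xi)$ such that
\begin{equation}\label{eqn:margin}
d_n\geq m(1+s_n^2)\quad\text{for all $n\in\Z$, at $\sigma=\sigma_0(\xi)$.}
\end{equation}
If $|\ell|\geq2c_0^2$, take $\sigma_0=0$. Then $d_n\geq1+s_n^2-c_0^2s_n\geq\frac12(1+s_n^2)$. The remaining $\xi$ form a compact set. By \eqref{def:d}, $d_n>0$ exactly when $\sigma$ lies in the interval
\[
I_n=\big(-c_0k_n-\omega(s_n),\,-c_0k_n+\omega(s_n)\big).
\]
Lemma~\ref{lem:nores} says that any two of these intervals meet. All but finitely many of them contain $I_0$, because $\omega$ grows faster than linearly. So they have a common point $\sigma_0$. Since $d_n/(1+s_n^2)\to1$ as $|n|\to\infty$, locally uniformly in $\xi$, the same $\sigma_0$ gives \eqref{eqn:margin} for all nearby Bloch vectors, with some $m>0$. Compactness proves the claim.

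By Lemma~\ref{lem:N}(1), the $L^2$ operator norms of $N_j(\xi;\eps)$ and of $N_j(\xi;\eps)-N_j(\xi;0)$ are at most $C/\delta_0$ and $C|\eps|/\delta_0$. The functions $a-1$, $\eta_x$ and $u_j+c_0$ are $O(\eps)$ in $C^1$. Thus \eqref{def:Lambda} gives
\[
\big|\la(\Lambda(\sigma_0,\xi;\eps)-\Lambda(\sigma_0,\xi;0))f,f\ra\big|\leq C'|\eps|\sum_n(1+s_n^2)|\la f,e_n\ra|^2,
\]
with $C'$ independent of $\xi$. By \eqref{eqn:margin}, $\Lambda(\sigma_0,\xi;\eps)>0$ when $C'|\eps|<m$.
\end{proof}

\begin{remark*}
The proof also controls the initial value problem. Let $\zeta=e^{i(kx+\ell y-\sigma_0t)}g(x,t)$ solve \eqref{eqn:lin}, with $\xi\notin\kappa\Z\times\{0\}$, and let $N=\sum_j\rho_jN_j$. Then $Ng_{tt}+i\partial_\sigma\Lambda(\sigma_0)g_t+\Lambda(\sigma_0)g=0$, so that $\mathcal E=\la Ng_t,g_t\ra+\la\Lambda(\sigma_0)g,g\ra$ is conserved. Both terms are nonnegative. Hence $\|N^{1/2}g(t)\|\leq\|N^{1/2}g(0)\|+|t|\sqrt{\mathcal E}$, with no constant depending on $\xi$.
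\end{remark*}

The phase speed $\omega(r)/r$ is least at $r=1$. There one can take $\sigma_0=0$ for every $\xi$. This yields nonlinear stability of the conditional kind that Mielke \cite{Mielke} established for solitary waves.

\begin{corollary}[Conditional orbital stability]\label{cor:nonlinear}
Let $\kappa=1$ and $\rho_2/\rho_1>(21-8\sqrt5)/11$. There is $\eps_0>0$ such that the following holds for $0<|\eps|<\eps_0$, on every torus $\R^2/(2\pi n\Z\times L\Z)$ with $n\geq1$ an integer and $L>0$. Given $R,\alpha>0$, there is $\alpha'>0$ such that any smooth solution $\tilde\eta$ of \eqref{eqn:euler} on an interval $[0,T]$ with
\[
\sup_{0\leq t\leq T}\|\tilde\eta(t)\|_{H^5}\leq R\quad\text{and}\quad\|\tilde\eta(0)-\eta\|_{H^1}+\|\tilde\eta_t(0)\|_{H^{-1/2}}<\alpha'
\]
satisfies $\inf_{x_0}\|\tilde\eta(t)-\eta(\cdot-x_0)\|_{H^1}+\|\tilde\eta_t(t)\|_{H^{-1/2}}<\alpha$ on $[0,T]$. The number $\alpha'$ does not depend on $T$.
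\end{corollary}

\begin{proof}
The hypothesis says that $\Gamma=5-16A^2>0$. We have $v=0$. At $\sigma=0$,
\[
d_n=(1-s_n)^2+2\ell^2/s_n>0\quad\text{for }\xi\notin\Z\times\{0\}.
\]
So the proof of Theorem~\ref{thm:stable} works with $\sigma_0=0$. It follows, with $\eps_0$ independent of the torus, that the elliptic operator $J''$ is nonnegative with kernel spanned by $\eta_x$. Hence $\la J''\zeta,\zeta\ra\geq2m\|\zeta\|_{H^1}^2$ when $\la\zeta,\eta_x\ra=0$, for some $m>0$ depending on $\eps$ and the torus.

After the substitution $Z=z-\tilde\eta$, the Dirichlet forms of the fluids are polynomials in $\nabla\tilde\eta\in L^\infty$, as in Appendix~\ref{A:N}. Therefore $J$ is analytic on $W^{1,\infty}$. For the same reason, the first term of \eqref{def:energy} is comparable to $\|\tilde\eta_t\|_{H^{-1/2}}^2$ when $\|\tilde\eta\|_{H^5}\leq R$. Also
\[
\|\zeta\|_{W^{1,\infty}}\leq C\|\zeta\|_{H^{11/5}}\leq C\|\zeta\|_{H^1}^{7/10}\|\zeta\|_{H^5}^{3/10}.
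\]
At each time, translate $\tilde\eta$ in $x$ to minimize the $L^2$ norm of $\zeta=\tilde\eta-\eta$. Then $\la\zeta,\eta_x\ra=0$. By interpolation, $\zeta$ is small in $H^1$ and $W^{1,\infty}$ when $\|\zeta\|_{L^2}$ is small. In that case Taylor's formula gives
\[
J(\tilde\eta)-J(\eta)\geq m\|\zeta\|_{H^1}^2-C\|\zeta\|_{H^1}^{21/10}\geq\tfrac m2\|\zeta\|_{H^1}^2 .
\]
The conserved quantity \eqref{def:energy} tends to $J(\eta)$ as $\alpha'\to0$, and $\|\zeta\|_{L^2}$ is continuous in $t$. So $\|\zeta\|_{L^2}$ stays small on $[0,T]$ when $\alpha'$ is small, and the last inequality together with \eqref{def:energy} gives the assertion.
\end{proof}

\section{Instability due to resonances}\label{sec:res}

\subsection{The coupling coefficient}

We call a resonance of order $p$ \emph{simple} if $d_n\neq0$ for all $n\neq0,p$. Its \emph{coupling coefficient} is
\begin{equation}\label{def:beta}
\beta=\sum_{0=n_0<n_1<\dots<n_q=p}\ \frac{(-1)^{q-1}}{d_{n_1}\cdots d_{n_{q-1}}}\prod_{i=1}^q\Lambda^{(n_i-n_{i-1})}_{n_i,n_{i-1}} .
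\end{equation}

\begin{lemma}\label{lem:res}
Suppose that $(\sigma_*,\xi_*)$ is a simple resonance of order $p$ with $\beta\neq0$, and that $p=1$ or $\ell_*\neq0$. Then for all small $\eps\neq0$ there is a growing mode with $\operatorname{Im}\sigma$ comparable to $|\eps|^p$.
\end{lemma}

\begin{proof}
Fix $k=k_*$. Near $(\sigma_*,\ell_*,0)$, the compression of $\Lambda$ to the modes $n\neq0,p$ is invertible. Let $F(\sigma,\ell,\eps)$ be the Schur complement on $e_0$ and $e_p$. It is analytic, Hermitian for real $\sigma$, and singular exactly when $\Lambda$ has a kernel. Expand the inverse of the compression in a Neumann series. By \eqref{eqn:band}, a product that leads from the index $0$ to the index $p$ has order at least $p$ in $\eps$, and those of order $p$ are the terms of \eqref{def:beta}. Hence, as $(\sigma,\ell,\eps)\to(\sigma_*,\ell_*,0)$,
\[
F_{00}=d_0+O(\eps^2),\quad F_{pp}=d_p+O(\eps^2),\quad F_{p0}=\eps^p(\beta+o(1)),\quad F_{0p}=\eps^p(\bar\beta+o(1)).
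\]
The gradient of $d_n$ in $(\sigma,\ell)$ is $(-2\Omega_n/s_n,\,(2+\Omega_n^2/s_n^3)\ell)$. If $\ell_*\neq0$, the gradients for $n=0$ and $n=p$ are independent, because $\Omega_0\Omega_p<0$. The implicit function theorem then gives real $(\sigma_\eps,\ell_\eps)\to(\sigma_*,\ell_*)$ at which $F_{00}=F_{pp}=0$. If $p=1$, take $(\sigma_\eps,\ell_\eps)=(\sigma_*,\ell_*)$, where these entries are $o(\eps^p)$. In both cases
\[
\eps^{-2p}\det F(\sigma_\eps+|\eps|^pt,\ell_\eps,\eps)\to\frac{4\Omega_0\Omega_p}{s_0s_p}t^2-|\beta|^2,
\]
locally uniformly in $t\in\mathbb C$. The limit has a zero on the positive imaginary axis, and Hurwitz's theorem applies.
\end{proof}

\subsection{Resonance of order one}

Short waves decay into two subharmonics, by the mechanism that Hasselmann \cite{Hasselmann} identified.

\begin{theorem}[Instability of short waves]\label{thm:short}
If $\kappa^2\geq2$, then for all small $\eps\neq0$ there is a growing mode with $\operatorname{Im}\sigma$ comparable to $|\eps|$.
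\end{theorem}

\begin{proof}
Define $s$ by $\omega(s)=\omega_0/2$. By \eqref{eqn:half} with $p=1$ we have $s\geq\kappa/2$. Also $s<2\kappa/3$, because $\frac23\kappa+\frac8{27}\kappa^3>\frac14(\kappa+\kappa^3)$. Take $\sigma=0$, $k=-\kappa/2$ and $\ell^2=s^2-\kappa^2/4$. Then $s_0=s_1=s$ and $\Omega_1=-\Omega_0=\omega_0/2$, so this is a resonance of order one.

For $n\neq0,1$ we have $|k_n|>\kappa>1$. The phase speed increases on $(1,\infty)$, so $\omega(s_n)\geq\omega(|k_n|)>c_0|k_n|=|\Omega_n|$. The resonance is therefore simple. Put $X=\kappa/(2s)>3/4$. Then $C_{0,1}=1-2X^2$, and \eqref{eqn:L1} gives
\[
\beta=\tfrac14A\omega_0^2(X^2+2X-2)>0 .
\]
Lemma~\ref{lem:res} applies.
\end{proof}

\subsection{Resonances of orders two and three}

In this subsection
\[
p=2\quad\text{if }\kappa^2<\tfrac12,\qquad p=3\quad\text{if }\tfrac12<\kappa^2<\tfrac23 .
\]
We parametrize the solutions of $d_0=d_p=0$ by $\Omega=\Omega_0$, so that $\Omega_n=\Omega+n\omega_0$. For $\Omega\in\R$ let $r(\Omega)$ be the real root of $r+r^3=\Omega^2$, and let $h=r^2$. Both functions are even and real analytic on $\R$, and
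\begin{equation}\label{eqn:h}
h'=\frac{4r\Omega}{1+3r^2},\qquad h''=\frac{4r(3+2r^2+3r^4)}{(1+3r^2)^3}.
\end{equation}
Thus $h$ is strictly convex, and $h''\to0$ at infinity. The equations $d_0=d_p=0$ say that $s_0=r(\Omega)$ and $s_p=r(\Omega+p\omega_0)$. They are solved by
\begin{equation}\label{eqn:curve}
k=\frac{h(\Omega+p\omega_0)-h(\Omega)-p^2\kappa^2}{2p\kappa},\qquad\ell^2=h(\Omega)-k^2,\qquad\sigma=\Omega-c_0k,
\end{equation}
and then $s_n^2=y_n(\Omega)$, where
\begin{equation}\label{def:y}
y_n(\Omega)=\frac{p-n}ph(\Omega)+\frac nph(\Omega+p\omega_0)-n(p-n)\kappa^2 .
\end{equation}
These formulas make sense for all real $\Omega$. One has $\ell^2>0$ exactly when $r(\Omega)$, $r(\Omega+p\omega_0)$ and $p\kappa$ satisfy the strict triangle inequalities. If in addition $-p\omega_0<\Omega<0$, we have a resonance of order $p$. We note that
\begin{equation}\label{eqn:r2}
r(2\omega_0)-2\kappa\quad\text{has the sign of}\quad 4\omega_0^2-\omega(2\kappa)^2=2\kappa(1-2\kappa^2).
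\end{equation}

\begin{lemma}\label{lem:arc}
There is an open interval $I\subset(-p\omega_0/2,0)$ on which $\ell^2>0$. The resonance is simple for all but countably many $\Omega\in I$. Moreover there is a path in the complex $\Omega$ plane from $I$ to the large positive numbers along which $k,s_0,\dots,s_p$ continue analytically, and at the end of which $s_0,\dots,s_p$ are all positive.
\end{lemma}

\begin{proof}
Let $p=2$. As $\Omega$ goes from $-\omega_0$ to $0$, the difference $s_2-s_0$ increases strictly from $0$ to $r(2\omega_0)$, which exceeds $2\kappa$ by \eqref{eqn:r2}. At the point where $s_2-s_0=2\kappa$ we have $s_0>0$, and hence $s_0+s_2>2\kappa$. Take $I$ just to the left of this point.

Let $p=3$. At $\Omega=-3\omega_0/2$ we have $s_0=s_3=r(3\omega_0/2)$, which exceeds $3\kappa/2$ by \eqref{eqn:half}. Take $I$ just to the right of this point.

On $I$, $d_n=0$ is equivalent to $y_n(\Omega)=h(\Omega+n\omega_0)$. Since $h''\to0$, formula \eqref{def:y} gives
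\begin{equation}\label{eqn:limit}
y_n(\Omega)-h(\Omega+n\omega_0)\to-n(p-n)\kappa^2\quad\text{as }\Omega\to\infty .
\end{equation}
For $n\neq0,p$ the left side is thus a nonzero real analytic function on $\R$, and its zeros are isolated. This proves the second assertion.

The functions $k$, $s_0$ and $s_p$ are holomorphic near the real axis, so only the square roots $s_n=\sqrt{y_n}$ with $0<n<p$ need attention. If $p=2$, then
\[
y_1=\tfrac12\big(h(-\Omega)+h(\Omega+2\omega_0)\big)-h(\omega_0)>0\quad\text{for }\Omega>-\omega_0
\]
by strict convexity, and the path may follow the real axis.

If $p=3$, the convex function $y_2$ has positive value and positive slope at $-3\omega_0/2$, so it is positive from there on. The convex function $y_1$ is positive on $I$ and near infinity, while $y_1(-\omega_0)=\frac13(r(2\omega_0)^2-4\kappa^2)<0$ by \eqref{eqn:r2}. So $y_1$ has exactly two zeros to the right of $I$, and both are simple. Let the path follow the real axis, passing just above the first zero and just below the second. The argument of $y_1$ changes by $-\pi$ and then by $+\pi$, so that $s_1$ ends up positive.
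\end{proof}

\begin{lemma}\label{lem:infinity}
As $\Omega\to+\infty$, let $R=r(\Omega)$. Then $\ell^2>0$, and the expression \eqref{def:beta}, evaluated at the real point \eqref{eqn:curve}, satisfies
\[
\frac{\beta}{R^p}\to\Big(\frac{A(8+5\kappa^2)}{12}\Big)^p\prod_{n=1}^{p-1}\frac2{3n(p-n)\kappa^2}>0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eqn:h} and \eqref{eqn:curve}, for $0\leq n\leq p$,
\[
\Omega_n\sim R^{3/2},\qquad k_n\sim\tfrac23c_0R^{1/2},\qquad s_n\sim R,\qquad\ell^2\sim R^2 .
\]
Since $s_{n'}^2-s_n^2=O(R^{1/2})$, we have $s_{n'}-s_n\to0$. For $n'\neq n$ it follows that
\begin{equation}\label{eqn:cos}
1-C_{n,n'}=\frac{(n'-n)^2\kappa^2-(s_{n'}-s_n)^2}{2s_ns_{n'}}\sim\frac{(n'-n)^2\kappa^2}{2R^2}.
\end{equation}
With $r_n=r(\Omega_n)$, formulas \eqref{def:d} and \eqref{eqn:limit} give
\begin{equation}\label{eqn:dlim}
d_n=(s_n^2-r_n^2)\frac{1+s_n^2+s_nr_n+r_n^2}{s_n(s_n+r_n)}\to-\tfrac32n(p-n)\kappa^2 .
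\end{equation}
From \eqref{eqn:L1}, \eqref{eqn:cos} and $\omega_0c_0=1+\kappa^2$ we get
\begin{equation}\label{eqn:L1lim}
\frac1R\Lambda^{(1)}_{n+1,n}\to\frac A2\Big(\frac43(1+\kappa^2)-\frac{\kappa^2}2\Big)=\frac{A(8+5\kappa^2)}{12}.
\end{equation}

It remains to bound the higher coefficients. By Lemma~\ref{lem:N}(1) and Cauchy's estimates, the entries $(N_j)^{(m)}_{n',n}$ that occur are $O(R^{-1})$. In the factors $\sigma-u_jD$ and $\sigma-Du_j$, the entries of order zero in $\eps$ are the $\Omega_n$, and those of positive order are $O(R^{1/2})$. Hence for $m=2,3$,
\[
\Lambda^{(m)}_{n+m,n}=S^{(m)}_{n+m,n}-\Omega_n\Omega_{n+m}\sum_j\rho_j(N_j)^{(m)}_{n+m,n}+O(R)=O(R^2).
\]
For $m=2$ the two leading terms cancel. On the one hand,
\[
S^{(2)}_{n+2,n}=\tfrac18\kappa^2(\ell^2+3k_nk_{n+2})\sim\tfrac18\kappa^2R^2 .
\]
On the other hand, put $s=s_{n+1}$. The numbers $s_n^2$ and $s_{n+2}^2$ equal $s^2+\kappa^2\mp2\kappa k_{n+1}$, so that $s_n^{-1}+s_{n+2}^{-1}=2s^{-1}-\kappa^2s^{-3}+O(R^{-4})$. By Lemma~\ref{lem:N}(3) and \eqref{eqn:cos},
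\[
(N_j)^{(2)}_{n+2,n}=\frac14\Big(s-\frac{\kappa^2}R\Big)-\frac18\Big(2s-\frac{3\kappa^2}R\Big)+o(R^{-1})=\frac{\kappa^2}{8R}+o(R^{-1}).
\]
Therefore $\Lambda^{(2)}_{n+2,n}=o(R^2)$.

Consequently every term of \eqref{def:beta} with $q<p$ is $o(R^p)$. The single term with $q=p$ has the stated limit, by \eqref{eqn:dlim} and \eqref{eqn:L1lim}.
\end{proof}

\begin{theorem}[Instability of long waves]\label{thm:longwaves}
Let $\kappa^2<2/3$. For all small $\eps\neq0$ there is a growing mode. Its growth rate is comparable to $\eps^2$ if $\kappa^2<1/2$, and to $|\eps|^3$ if $\kappa^2>1/2$.
\end{theorem}

\begin{proof}
Substitute $\ell^2=s_0^2-k^2$ and $\sigma=\Omega-c_0k$. By Lemma~\ref{lem:N}(2), $\beta$ is a polynomial in $\Omega$, $k$, $s_0^{\pm1},\dots,s_p^{\pm1}$ and $d_1^{-1},\dots,d_{p-1}^{-1}$. None of the denominators vanishes identically. So $\beta$ continues meromorphically from $I$ along the path in Lemma~\ref{lem:arc}. At the end of the path $s_0,\dots,s_p$ are positive, and the continuation is the function in Lemma~\ref{lem:infinity}. Hence $\beta$ does not vanish identically on $I$, and its zeros there are isolated. By Lemma~\ref{lem:arc}, some $\Omega\in I$ gives a simple resonance with $\ell\neq0$ and $\beta\neq0$. Lemma~\ref{lem:res} applies.
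\end{proof}

\begin{corollary}[Classification]\label{cor:main}
Let $0\leq\rho_2<\rho_1$ and $\kappa^2\notin\{1/2,1/3,\dots\}$. For all sufficiently small $\eps\neq0$, the wave is
\begin{enumerate}
\item spectrally stable if $2/3<\kappa^2<2$ and $\Gamma>0$;
\item spectrally unstable if $\kappa^2<2/3$, or $\kappa^2\geq2$, or $\Gamma<0$.
\end{enumerate}
In particular, small waves are spectrally stable for some such $\kappa$ if and only if $\rho_2/\rho_1>3-2\sqrt2$.
\end{corollary}

\begin{proof}
Since $\Gamma<0$ implies $\kappa^2>1/2$, assertions (1) and (2) follow from Theorems~\ref{thm:long}, \ref{thm:stable}, \ref{thm:short} and \ref{thm:longwaves}. For $\kappa^2>1/2$, $\Gamma$ has the sign of
\[
\frac{(4+\kappa^2)(2\kappa^2-1)}{4(1+\kappa^2)^2}-A^2 .
\]
The fraction increases strictly from $7/50$ to $1/2$ as $\kappa^2$ goes from $2/3$ to $2$. If $A^2<1/2$, then (1) applies for $\kappa^2$ slightly less than $2$. If $A^2\geq1/2$, then (2) applies for every $\kappa$. Finally $\rho_2/\rho_1=(1-A)/(1+A)$, so $A^2<1/2$ is equivalent to $\rho_2/\rho_1>3-2\sqrt2$.
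\end{proof}

\appendix

\section{Expansion of the wave}\label{A:stokes}

Insert the Taylor expansion of $G$ from \cite{CS} into \eqref{eqn:K2d}. With $|\partial|=|\partial_x|$, this gives
\[
2K=\la\eta,|\partial|\eta\ra+A\big\la\eta,\eta_x^2-(|\partial|\eta)^2\big\ra
+\big\la|\partial|(\eta|\partial|\eta),\eta|\partial|\eta\big\ra+\big\la\eta^2\eta_{xx},|\partial|\eta\big\ra+O(\|\eta\|_{H^m}^5).
\]
Adding a constant to $\eta$ does not change $K$, so a critical point of $J$ has mean zero. Let $\eta=a_1\cos\theta+a_2\cos2\theta$, and give $a_n$ the weight $n$. Up to weight four, the cubic term above is $-\frac12A\kappa^2a_1^2a_2$, and the two quartic terms are $\frac14\kappa^3a_1^4$ and $-\frac38\kappa^3a_1^4$. To this weight,
\[
J=\tfrac14(1+\kappa^2-c^2\kappa)a_1^2+\tfrac14(1+4\kappa^2-2c^2\kappa)a_2^2+\tfrac14Ac^2\kappa^2a_1^2a_2+\tfrac1{64}(4c^2\kappa^3-3\kappa^4)a_1^4 .
\]
Along the branch, $a_1=\eps$, $a_2=b\eps^2+O(\eps^3)$ and $c^2=c_0^2+O(\eps^2)$. The higher harmonics are $O(\eps^3)$ and do not enter at the orders below. The equation $\partial_{a_2}J=0$ at order $\eps^2$ gives the value of $b$ in \eqref{eqn:stokes}. The equation $\partial_{a_1}J=0$ at order $\eps^3$ reads
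\[
\tfrac12\kappa\,\frac{c^2-c_0^2}{\eps^2}=\tfrac12A\omega_0^2b+\tfrac1{16}\kappa^2(4+\kappa^2)+O(\eps)=\tfrac1{16}\kappa^2\Gamma+O(\eps).
\]
Since $c$ is even in $\eps$, this proves \eqref{eqn:stokes}. For $\kappa=1$, $\Gamma$ vanishes at $\rho_2/\rho_1=(21-8\sqrt5)/11$, in agreement with \cite{DI}.

\section{Proof of Lemma~\ref{lem:N}}\label{A:N}

Since $N_2(\eta)=N_1(-\eta)$, it suffices to treat the lower fluid.

(1) In the variable $Z=z-\eta(x)$, the Dirichlet form on periodic functions in $\{Z<0\}$ is
\[
\mathfrak a_\eps(\varphi,\chi)=\int_{-\infty}^0\big\la(D\varphi+i\eta_x\varphi_Z)(\overline{D\chi}-i\eta_x\bar\chi_Z)+\ell^2\varphi\bar\chi+\varphi_Z\bar\chi_Z\big\ra\,dZ .
\]
Use $\mathfrak a_0$ as the inner product. Then $\mathfrak a_\eps$ is represented by an operator $\mathcal A_\eps$ that is holomorphic in $\eps$ and self-adjoint for real $\eps$, and $\|\mathcal A_\eps-1\|\leq C|\eps|$ with $C$ independent of $\xi$. The map $\mathcal T\varphi=|D_\xi|^{1/2}\varphi(\cdot,0)$ into $L^2$ satisfies $\mathcal T\mathcal T^*=1$, as one checks on each Fourier mode. The weak form of the Neumann problem says that
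\[
|D_\xi|^{1/2}N_1|D_\xi|^{1/2}=\mathcal T\mathcal A_\eps^{-1}\mathcal T^* .
\]
A Neumann series gives the bounds, the holomorphy and the positivity. Joint analyticity holds because $\mathfrak a_\eps$ is a polynomial in $\xi$ and is coercive on $H^1$ when $\xi\notin\kappa\Z\times\{0\}$.

(2) The function $e^{i(k_nx+\ell y)+s_nz}$ is harmonic and decays downward. Therefore
\begin{equation}\label{eqn:rayleigh}
N_1\big[(s_n-ik_n\eta_x)e^{s_n\eta}e_n\big]=e^{s_n\eta}e_n .
\end{equation}
The coefficients of $\eps^m$ in $e^{s_n\eta}$ and $(s_n-ik_n\eta_x)e^{s_n\eta}$ are trigonometric polynomials of degree at most $m$, and they depend polynomially on $s_n$ and $k_n$. At order $\eps^m$, \eqref{eqn:rayleigh} expresses $s_nN_1^{(m)}e_n$ through these and the $N_1^{(i)}$ with $i<m$. Both assertions follow by induction on $m$.

(3) Only the highest harmonic at each order contributes. Put $t=\frac12\eps e^{i\theta}$, and first replace $\eta$ by $t$. Then
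\[
(s_n-ik_n\eta_x)e^{s_n\eta}=(s_n+\kappa k_nt)e^{s_nt}=s_n+(\xi_n\cdot\xi_{n+1})t+\tfrac12s_n(s_{n+1}^2-\kappa^2)t^2+O(t^3).
\]
Write $2^{-m}\nu_{n+m,n}$ for the resulting value of $(N_1)^{(m)}_{n+m,n}$. The terms of \eqref{eqn:rayleigh} in $t$ and $t^2$ are
\[
s_n\nu_{n+1,n}+\frac{\xi_n\cdot\xi_{n+1}}{s_{n+1}}=s_n,\qquad
s_n\nu_{n+2,n}+(\xi_n\cdot\xi_{n+1})\nu_{n+2,n+1}+\frac{s_n(s_{n+1}^2-\kappa^2)}{2s_{n+2}}=\frac{s_n^2}2 .
\]
Since $2\xi_n\cdot\xi_{n+1}=s_n^2+s_{n+1}^2-\kappa^2$, they give $\nu_{n+1,n}=1-C_{n,n+1}$ and
\[
\nu_{n+2,n}=s_{n+1}C_{n,n+1}C_{n+1,n+2}-\frac{s_{n+1}^2-\kappa^2}2\Big(\frac1{s_n}+\frac1{s_{n+2}}\Big).
\]
The term $b\eps^2\cos2\theta$ of $\eta$ enters linearly at order $\eps^2$. By the first-order computation with $2\kappa$ in place of $\kappa$, it adds $\frac12b(1-C_{n,n+2})$ to $(N_1)^{(2)}_{n+2,n}$. \qed

\end{document}
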